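# The number of generators of a finite extension of valuation rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V\subseteq W$ be an extension of valuation rings with finite extension of fraction fields. We determine the least $g$ such that $W$ is a directed union of $V$-subalgebras with $g$ generators. The formula involves only the Kähler differentials of $W/V$ and the classical ramification invariants of the coarsenings. There is no hypothesis on value groups, residue fields, separability, henselianity or defect. In particular, one generator suffices whenever $\Omega_{W/V}=0$. For inertial extensions, one henselian element replaces the three of Kuhlmann and Novacoski. We also determine exactly when $W$ is a finitely generated $V$-algebra.

## 1. Introduction

Throughout, $L/K$ is a finite field extension, $W$ is a valuation ring of $L$ with maximal ideal $\mathfrak M$, $V=W\cap K$, and $\Omega=\Omega_{W/V}$. For a subring $R\subseteq W$ and a prime $\mathfrak P$ of $W$, we write $R_{\mathfrak P}$ for $R_{\mathfrak P\cap R}$. An element $z\in W$ is *henselian* if $h(z)=0$ and $h'(z)\in W^\times$ for some $h\in V[X]$, not necessarily monic.

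Let $g(W/V)$ be the least integer $g\ge1$ such that every finite subset of $W$ lies in a ring $V[z_1,\dots,z_g]$ with $z_i\in W$. If $W\neq V$ is finitely generated over $V$, this is its minimal number of generators.

### Previously known results

1. **Inertial extensions.** Suppose $L$ lies in the absolute inertia field of $K$. Kuhlmann and Novacoski [KN, Theorems 1.2–1.4], incorporating results of van den Dries and Roquette, show that $W=V[\eta]_{\mathfrak M}$ with $\eta$ henselian. They also show that every finite subset of $W$ lies in a ring $V[\eta,1/u]$, and in a subalgebra generated by three henselian elements. Finite generation can fail, but it holds if $\operatorname{Spec}V$ is well-ordered [KN, Theorems 1.5, 1.7].

2. **Essential finite generation.** The ring $W$ is a localization of a finitely generated $V$-algebra if and only if the extension is defectless and $\epsilon=e$. Here $e$ is the ramification index, and $\epsilon$ counts the nonnegative values of $L$ that are smaller than all positive values of $K$. Necessity is due to Knaf [CN, Theorem 4.1]. Sufficiency was conjectured by Knaf and proved by Datta [Da], after partial results of Cutkosky and Novacoski. When $W$ is a finite $V$-module, it is classical to count generators using $\Omega$ and Nakayama's lemma; compare [dS].

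3. **Other extensions.** Descriptions of $W$ as a union of rings $V[z]$ are known for Artin–Schreier and Kummer extensions of prime degree [Th, CKR, CK] and for certain pure extensions [NS]. Key polynomials give generating sets, in general infinite, for further classes [No]. If $V$ is henselian and $L/K$ is Galois, then $W$ is a directed union of complete intersections over $V$ [KT].

To my knowledge, $g(W/V)$ has not been determined beyond such special cases.

### New results

For a $W$-module $M$, let $\operatorname{rk}M$ be the least $r$ such that every finitely generated submodule of $M$ can be generated by $r$ elements. This is the Malcev rank; it is positive for every nonzero module, torsion or not.

For $\mathfrak P\in\operatorname{Spec}W$, put $\delta(\mathfrak P)=0$ if $W_{\mathfrak P}$ is a localization of a finitely generated $V$-algebra, and $\delta(\mathfrak P)=1$ otherwise. By the Knaf–Datta theorem, $\delta(\mathfrak P)=0$ exactly when the coarsened extension $V_{\mathfrak P}\subseteq W_{\mathfrak P}$ is defectless with $\epsilon=e$.

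**Theorem A.** *For every finite extension $L/K$ and every valuation ring $W$ of $L$,*
$$
g(W/V)=\max\Big\{1,\ \max_{\mathfrak P\in\operatorname{Spec}W}\big(\operatorname{rk}(\Omega/\mathfrak P\Omega)+\delta(\mathfrak P)\big)\Big\}.
$$
*In particular, $\operatorname{rk}\Omega\le g(W/V)\le\operatorname{rk}\Omega+1$. The number $g(W/V)$ does not change if the rings $V[z_1,\dots,z_g]$ in its definition are replaced by their localizations at $\mathfrak M$.*

Both bounds are attained for every positive value of $\operatorname{rk}\Omega$, and intermediate primes cannot be omitted from the formula (Section 8).

For another extension $W'\ne W$ of $V$ to $L$, define $\mathfrak p_{W'}\in\operatorname{Spec}V$ by $WW'\cap K=V_{\mathfrak p_{W'}}$. Here $WW'$ is the ring generated by $W$ and $W'$.

**Theorem B.** *The $V$-algebra $W$ is finitely generated if and only if both of the following hold:*

1. *the extension is defectless and $\epsilon=e$;*
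2. *for every $W'\neq W$, the prime $\mathfrak p_{W'}$ has an immediate successor in $(\operatorname{Spec}V,\subseteq)$.*

*The least positive number of generators is then $\max\{1,\dim_{W/\mathfrak M}\Omega/\mathfrak M\Omega\}$.*

**Corollary C.**

1. *If $L$ lies in the absolute inertia field of $K$, every finite subset of $W$ lies in $V[z]$ for a single henselian element $z$. In this case $W=V[z]$ for some henselian $z$ if and only if condition 2 of Theorem B holds.*
2. *In general, $W$ is a directed union of rings $V[z]$ if and only if $\operatorname{rk}\Omega\le1$ and $\Omega=\mathfrak P\Omega$ whenever $\delta(\mathfrak P)=1$. This holds if $\Omega=0$. In particular, it holds for all finite separable extensions of deeply ramified fields, such as perfectoid fields.*
3. *Let $V$ have Krull dimension one. If $\Omega$ is finitely generated and $\delta(\mathfrak M)=1$, then $g(W/V)=\operatorname{rk}\Omega+1$. Otherwise $g(W/V)=\max\{1,\operatorname{rk}\Omega\}$.*

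The main difficulty is the upper bound in Theorem A, because Nakayama's lemma does not apply to $W$. We replace it by a criterion about long chains of finite subalgebras, whose required length depends only on $[L:K]$ (Section 5). We then find a single tuple that controls the differentials along an entire chain (Sections 6 and 7).

## 2. Notation and basic facts

Put $n=[L:K]$ and $l=W/\mathfrak M$. Let $\mathfrak m$ be the maximal ideal of $V$, let $k=V/\mathfrak m$, and let $D$ be the integral closure of $V$ in $L$.

We use the following standard facts [Bo]. The ring $V$ has finitely many extensions to $L$, and they are pairwise incomparable. They are the localizations of $D$ at its maximal ideals, and their intersection is $D$. The spectrum of each is order-isomorphic to $\operatorname{Spec}V$ by contraction. It follows that $D_{\mathfrak P}=W_{\mathfrak P}$. It also follows that the spectrum of any $V$-subalgebra of $D$ is a finite union of chains and has finite fibres over $\operatorname{Spec}V$.

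Over a valuation ring, torsion-free modules are flat, finitely generated torsion-free modules are free, and the submodules of a cyclic module are totally ordered. A $W$-module with $s$ generators has rank at most $s$, as one sees by lifting finitely generated submodules to $W^s$. Rank does not increase on passing to submodules or quotients.

A *lattice* is a finitely generated $V$-submodule of $D$ that spans $L$. It is free on $n$ generators. An *order* is a lattice that is a $V$-subalgebra. For a lattice $\Lambda$, put
$$M(\Lambda)=\sum_{a\in\Lambda}W\,da\subseteq\Omega .$$
For rings $C\subseteq B\subseteq W$, put $\Omega^W_{B/C}=\Omega_{B/C}\otimes_BW$. This does not change when $B$ is replaced by $B_{\mathfrak M}$. Since $D$ is the directed union of the orders $A$,
$$
\Omega=\varinjlim_A\Omega^W_{A/V}=\bigcup_\Lambda M(\Lambda). \tag{2.1}
$$
In particular $\operatorname{rk}\Omega\le n$.

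**Lemma 2.1.** *Let $A\subseteq B$ be $V$-subalgebras of $D$, and let $\mathfrak P\in\operatorname{Spec}W$. Suppose some $u\in A\setminus\mathfrak P$ lies in all primes of $B$ over $\mathfrak P\cap V$ other than $\mathfrak P\cap B$. Then $B_{\mathfrak P}=B\otimes_AA_{\mathfrak P}$.*

*Proof.* The right side is a localization of $B$ that is integral over $A_{\mathfrak P}$. Its maximal ideals come from the primes of $B$ over $\mathfrak P\cap A$, and $\mathfrak P\cap B$ is the only such prime. ∎

For $B=D$ and fixed $\mathfrak P$, every sufficiently large order $A$ contains such a $u$.

## 3. The lower bound

**Proposition 3.1.** *Suppose that $g\ge1$ and every finite subset of $W$ lies in a ring $V[z_1,\dots,z_g]_{\mathfrak M}$ with $z_i\in W$. Then $\operatorname{rk}(\Omega/\mathfrak P\Omega)+\delta(\mathfrak P)\le g$ for every $\mathfrak P$.*

*Proof.* Every finitely generated submodule of $\Omega$ lies in some $\sum_{i=1}^gW\,dz_i$. Hence $\operatorname{rk}(\Omega/\mathfrak P\Omega)\le\operatorname{rk}\Omega\le g$. Assume that $\operatorname{rk}(\Omega/\mathfrak P\Omega)=g$. We must show that $\delta(\mathfrak P)=0$.

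Choose an order $A$ so large that:

- the image of $M(A)$ in $\Omega/\mathfrak P\Omega$ has rank $g$;
- $A_{\mathfrak P}$ and $W_{\mathfrak P}$ have the same residue field;
- $W_{\mathfrak P}$ is integral over $A_{\mathfrak P}$ (Lemma 2.1).

Fix a $g$-tuple $z$ with $A\subseteq V[z]_{\mathfrak M}$, and put $R=V[z]_{\mathfrak P}$. Given $b\in D$, choose a $g$-tuple $z'$ such that $V[z']_{\mathfrak M}$ contains $z$ and $b$. Put $R'=V[z']_{\mathfrak P}$.

In the module of differentials of $V[z']_{\mathfrak M}$ over $V$, write $dz=T\,dz'$ for a $g\times g$ matrix $T$. Suppose $\det T\in\mathfrak P$. Then the rows of $T$ span a submodule of $(W/\mathfrak P)^g$ that is free on fewer than $g$ generators. So the image of $\sum W\,dz_i$ in $\Omega/\mathfrak P\Omega$ has rank less than $g$. This is impossible, as it contains the image of $M(A)$. Thus $\det T$ is a unit in $R'$, and $\Omega_{R'/R}=0$.

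The ring $R[z']$ is finite over $R$. It is local because $W_{\mathfrak P}$ is integral over it, so it equals $R'$. Thus $R'$ is a finite unramified local $R$-algebra with the same residue field, and Nakayama's lemma gives $R'=R$. So $b\in R$ for all $b\in D$, and $W_{\mathfrak P}=R$. ∎

## 4. From differentials to generators

The first lemma is standard.

**Lemma 4.1.** *Let $F$ be a finite local $k$-algebra such that $\Omega_{F/k}$ can be generated by $s\ge1$ elements. Then $F=k[\tau_1,\dots,\tau_s]$ with $\tau_1$ a unit.*

*Proof.* Let $\kappa$ be the residue field of $F$. By Nakayama's lemma, choose $\tau_1,\dots,\tau_s$ whose differentials generate $\Omega_{F/k}$. The separable closure of $k$ in $\kappa$ lifts to a subfield $F_0\subseteq F$, and $dF_0=0$.

Adding an element of $F_0$ to $\tau_1$, we can arrange that its residue $\bar\tau_1$ is nonzero and that $\kappa/k(\bar\tau_1)$ is purely inseparable. If $k$ is finite, make $\bar\tau_1$ a generator of $\kappa^\times$. If $k$ is infinite, add $c\theta$, where $\theta\ne0$ generates $F_0/k$. For all but finitely many $c\in k$, the new residue is nonzero and separates the $k$-embeddings of $\kappa$ into an algebraic closure.

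Put $F_1=k[\tau_1,\dots,\tau_s]$. Since $\Omega_{F/F_1}=0$, the ring $F/\mathfrak m_{F_1}F$ is a separable field extension of the residue field of $F_1$. This extension is also purely inseparable, hence trivial. Nakayama's lemma gives $F=F_1$. ∎

Next we show that denominators cost no extra generator.

**Proposition 4.2.** *Let $C$ be an order such that $\Omega^W_{C/V}$ can be generated by $s\ge1$ elements. For every finite $Z\subseteq C_{\mathfrak M}$, there are $z_1,\dots,z_s\in C_{\mathfrak M}$ with $Z\subseteq V[z_1,\dots,z_s]$.*

*Proof.* Write $C/\mathfrak mC=F\times F'$, where $F$ is the local factor at $\mathfrak M$. Since $\dim_l(\Omega_{F/k}\otimes_Fl)\le s$, Lemma 4.1 gives generators $\tau_i$ of $F$. Lift $(\tau_i,0)$ to $t_i\in C$, and put $E=V[t_1,\dots,t_s]$.

By Lemma 2.1, applied with the element $t_1$, the ring $C_{\mathfrak M}$ is finite over $E_{\mathfrak M}$. Since $E\to F$ is onto, Nakayama's lemma gives $C_{\mathfrak M}=E_{\mathfrak M}$. Choose $u\in E\setminus\mathfrak M$ with $Z\cup C\subseteq E[1/u]$. After multiplying $u$ by a suitable element of $t_1E$, we may assume that $u$ maps to $(\tau_1,0)$. Then
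$$B:=E[1/u]=C[1/u]\quad\text{satisfies}\quad B/\mathfrak mB=F.$$

The ring $B$ has finitely many maximal ideals, since its spectrum is a finite union of chains. Let $\mathfrak q_1,\dots,\mathfrak q_h$ be those of their contractions to $V$ that differ from $\mathfrak m$. Put $B_j=B\otimes_V\kappa(\mathfrak q_j)$.

We claim that there is $w\in E^s$, with $w_1\in uE^\times$, which generates $F$ over $k$ and each $B_j$ over $\kappa(\mathfrak q_j)$. If $h=0$, take $w=(u,t_2,\dots,t_s)$. Otherwise let $\mathfrak q$ be the largest $\mathfrak q_j$ and pick $\pi\in\mathfrak m\setminus\mathfrak q$. For $x\in E^s$ put
$$w(x)=\big(u(1+\pi x_1),\ t_2+\pi x_2,\ \dots,\ t_s+\pi x_s\big).$$
Every such tuple generates $F$, and $1+\pi x_1\in E^\times$.

The algebra $B_j$ is a localization, hence a quotient, of the Artinian ring $E\otimes_V\kappa(\mathfrak q_j)$. So it has a generating $s$-tuple. Some monomials in this tuple form a basis of $B_j$. The determinant of these monomials is a nonzero polynomial on $B_j^s$, and any tuple at which it is nonzero generates $B_j$.

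Since $u$ and $\pi$ are units in $B_j$, the map $x\mapsto w(x)$ induces a surjective affine map $(E\otimes_V\kappa(\mathfrak q_j))^s\to B_j^s$. Pull the determinant back along this map, divide by a coefficient of least value, and lift to $V$. We obtain a polynomial $f_j$ on the free $V$-module $E^s$, with one coefficient equal to $1$, such that $w(x)$ generates $B_j$ whenever $f_j(x)\notin\mathfrak q_j$. The domain $V/\mathfrak q$ is infinite because it is not a field. So some $x$ satisfies $\prod_jf_j(x)\notin\mathfrak q$. This proves the claim.

Put $z=(w_1^{-1},w_2,\dots,w_s)$. An equation of integral dependence for $w_1$ over $V$ shows that $w_1\in V[z_1]$. The ring $B=E[z_1]$ is finite over $V[z]$, so every maximal ideal of $V[z]$ lies over $\mathfrak m$ or some $\mathfrak q_j$. The inclusion $V[z]\to B$ is surjective on the fibres over these primes. By Nakayama's lemma, $V[z]=B\supseteq Z$. ∎

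## 5. A substitute for Nakayama's lemma

The next proof adapts the determinantal argument for Gruson's theorem on finitely generated faithful modules; see [Va].

**Lemma 5.1.** *Let $E$ be a faithful module with $n$ generators over a ring $R$. Let $N_0\to N_1\to\dots\to N_n$ be $R$-linear maps, each of which becomes zero after tensoring with $E$. Then their composite is zero.*

*Proof.* Fix generators $e_1,\dots,e_n$. Let $F_i$ be the ideal generated by the minors of size $n-i$ of the matrix whose rows are all the relations among them. Then $F_n=R$ and $F_0\subseteq\operatorname{Ann}E=0$. It suffices to show that if $f:N\to N'$ satisfies $f\otimes E=0$, then $f(F_iN)\subseteq F_{i-1}N'$ for $1\le i\le n$.

Let $a$ be a minor of size $n-i$, and let $t$ be a column that it does not use. Border the minor by column $t$ and by a variable row in $R^n$. The resulting determinant is a linear form on $R^n$ that maps relations into $F_{i-1}$. It induces $\varphi:E\to R/F_{i-1}$ with $\varphi(e_t)=\pm a$. Applying $1\otimes\varphi$ to $f(x)\otimes e_t=0$ gives $af(x)\in F_{i-1}N'$. ∎

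Fix an algebraic closure $\bar L$ and an extension $\bar W$ of $W$ to it. From now on, $\sigma$ ranges over the $K$-embeddings $L\to\bar L$. For $X\subseteq D$, define the ideal
$$J_\sigma(X)=(\sigma x-x:\ x\in X)\subseteq\bar W .$$
Note that $J_\sigma(V[X])=J_\sigma(X)$. Fix also $u_0\in D\setminus\mathfrak M$ lying in all maximal ideals of $D$ other than $\mathfrak M\cap D$.

**Proposition 5.2.** *Put $m=2n^2$. Let $C\subseteq B_0\subseteq\dots\subseteq B_m$ be orders with $u_0\in C$. Assume that*

- (a) *$db=0$ in $\Omega^W_{B_{j+1}/C}$ for all $b\in B_j$ and $0\le j<m$;*
- (b) *$J_\sigma(B_m)^2\subseteq J_\sigma(C)$ for all $\sigma$.*

*Then $B_0\subseteq C_{\mathfrak M}$.*

*Proof.* Let $I_j$ be the kernel of the multiplication map $B_j\otimes_C\bar W\to\bar W$. It is generated by the $n$ elements $\Delta b=b\otimes1-1\otimes b$, where $b$ runs through a $V$-basis of $B_j$. There is an isomorphism $I_j/I_j^2\cong\Omega_{B_j/C}\otimes_{B_j}\bar W$ taking $\Delta b$ to $db$. So (a) implies that $I_j$ maps into $I_{j+1}^2$.

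We next bound the nilpotency of $I_j$. Let $b\in B_j$. In a valuation ring, an element of an ideal is a multiple of one of any given set of generators. So by (b), for each $\sigma$ there are $c_\sigma\in C$ and $\lambda_\sigma\in\bar W$ with
$$(\sigma b-b)^2=\lambda_\sigma(\sigma c_\sigma-c_\sigma).$$
Consider
$$f_\sigma=(\Delta b)^2-\lambda_\sigma\Delta c_\sigma\ \in\ B_j\otimes_V\bar W\subseteq L\otimes_K\bar L .$$
The last ring is a product of local $\bar L$-algebras indexed by the $\sigma$, of dimensions $q_\sigma$ with $\sum q_\sigma=n$. The element $f_\sigma$ maps into the maximal ideal of the factor indexed by $\sigma$. Hence $\prod_\sigma f_\sigma^{q_\sigma}=0$.

In $B_j\otimes_C\bar W$ the elements $\Delta c_\sigma$ vanish, so this identity becomes $(\Delta b)^{2n}=0$. Therefore $I_j^{2n^2}=0$. Since $2^{2n}\ge2n^2$, each map $I_j\to I_{j+2n}$ is zero.

The decomposition $B_j\otimes_C\bar W=\bar W\oplus I_j$ identifies $I_j$ with $(B_j/C)\otimes_C\bar W$, compatibly with $j$. Put
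$$R=C_{\mathfrak M},\qquad N_i=(B_{2ni}/C)\otimes_CR\quad(0\le i\le n).$$
Since $\bar W$ is faithfully flat over $W$, the maps $N_i\to N_{i+1}$ become zero after tensoring with $W$.

By Lemma 2.1, $W=D\otimes_CR$. This is the directed union of the rings $E=B\otimes_CR$, where $B\supseteq C$ is an order. The $N_i$ are finitely generated, so all the maps already become zero after tensoring with one such $E$. This $E$ is a faithful $R$-module with $n$ generators. By Lemma 5.1, the injective map $N_0\to N_n$ is zero. Thus $N_0=0$, which is the assertion. ∎

## 6. Lattices with a common frame

A basis $x_1,\dots,x_n$ of $L/K$ is a *frame* for a lattice $\Lambda$ if $\Lambda=\bigoplus_iVc_ix_i$ for some $c_i\in K^\times$.

**Lemma 6.1.** *There is a family $\mathcal F$ of lattices such that every finite subset of $D$ lies in a member of $\mathcal F$, and any finitely many members of $\mathcal F$ have a common frame.*

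*Proof.* We begin with Kaplansky's splitting argument [Ka]. Let $V'\subseteq K'$ be a maximal immediate extension of $V\subseteq K$. By the theorems of Krull and Kaplansky, such an extension exists, and every chain of cosets of $V'$-submodules of $K'$ has nonempty intersection [FS, Chapter II]. The same property holds in every finite-dimensional $K'$-space: choose a common point of the projections to one coordinate, and apply induction to the fibres over that point.

For a $V$-submodule $M\subseteq L$, write $M'=M\otimes_VV'\subseteq L\otimes_KK'$. Fix a basis $b_1,\dots,b_n$ of $L/K$. Put $L_i=\sum_{j\le i}Kb_j$ and $D_i=D\cap L_i$. Let $p_i$ denote the coefficient of $b_i$, and put $I_i=p_i(D_i)$. The sets
$$\{x\in L_i':\ p_i(x)=1,\ cx\in D_i'\},\qquad 0\ne c\in I_i,$$
are nonempty cosets of $V'$-submodules and form a chain. Hence there is $\xi_i\in b_i+L_{i-1}'$ with $I_i\xi_i\subseteq D_i'$.

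Let $\mathcal F$ consist of the lattices $\Lambda$ such that $\Lambda'=\bigoplus_iV'c_i\xi_i$ for some $c_i\in K^\times$.

We show by induction on $i$ that every finite $Z\subseteq D_i$ lies in a finitely generated $\Lambda\subseteq D_i$ with $\Lambda'=\bigoplus_{j\le i}V'c_j\xi_j$. Choose $a\in D_i$ such that $c_i:=p_i(a)\neq0$ and $p_i(Z)\subseteq c_iV$. Then $Z\subseteq Va+D_{i-1}$, and flatness gives $a-c_i\xi_i\in D_{i-1}'$. By induction there is $\Lambda_0\subseteq D_{i-1}$ of the required form with $Z\subseteq Va+\Lambda_0$ and $a-c_i\xi_i\in\Lambda_0'$. Take $\Lambda=Va+\Lambda_0$. The case $i=n$ is the first assertion.

Now let $\Lambda_1,\dots,\Lambda_N\in\mathcal F$, with $\Lambda_j'=\bigoplus_iV'c_{ij}\xi_i$. Choose a finitely generated $V$-submodule $E\subseteq V'$ containing $1$ such that $c_{ij}\xi_i\in\Lambda_j\otimes_VE$ for all $i,j$. The module $E$ is free and $1\notin\mathfrak mE$. So there is a $V$-linear map $\varphi:E\to V$ with $\varphi(1)=1$.

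Put $x_i=(1\otimes\varphi)(\xi_i)$. Then $x_i\in b_i+L_{i-1}$ and $c_{ij}x_i\in\Lambda_j$. Both $(x_i)$ and $(\xi_i)$ are unitriangular with respect to $(b_i)$. So $(c_{ij}x_i)_i$ has determinant $1$ with respect to the basis $(c_{ij}\xi_i)_i$ of $\Lambda_j'$. It is therefore a basis of $\Lambda_j'$ and, by faithful flatness, of $\Lambda_j$. ∎

## 7. The upper bound

### 7.1. Exceptional embeddings

Put $J_\sigma=J_\sigma(D)$. Call $\sigma$ *exceptional* if $0\ne J_\sigma=J_\sigma^2\ne\bar W$, and let $\mathcal E$ be the set of exceptional embeddings.

If $\sigma\notin\mathcal E$, then
$$J_\sigma^2\subseteq(\sigma b-b)\bar W\quad\text{for some }b\in D. \tag{7.1}$$
This is clear if $J_\sigma$ is $0$ or $\bar W$. Otherwise take $b$ with $\sigma b-b\notin J_\sigma^2$.

If $\sigma\in\mathcal E$, then $J_\sigma$ is prime, like every proper idempotent ideal of a valuation ring. By Nakayama's lemma it is not finitely generated. Put $\mathfrak P_\sigma=J_\sigma\cap W$ and $\mathfrak p_\sigma=J_\sigma\cap V$.

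**Lemma 7.1.** *For $\sigma\in\mathcal E$ we have $\delta(\mathfrak P_\sigma)=1$ and $J_\sigma=\mathfrak p_\sigma\bar W$.*

*Proof.* Let $U$ be the localization of $\bar W$ at $J_\sigma$. Its maximal ideal is $J_\sigma$. The inclusion and $\sigma$ are two maps $D\to U$ that agree modulo $J_\sigma$. So both extend to $D_{\mathfrak P_\sigma}=W_{\mathfrak P_\sigma}$, and they still agree modulo $J_\sigma$.

If $W_{\mathfrak P_\sigma}$ were a localization of $V[a_1,\dots,a_t]$, the two maps would agree modulo the ideal of $U$ generated by the $\sigma a_i-a_i$. That ideal would then equal $J_\sigma$, contradicting Nakayama's lemma in $U$.

For the second assertion, let $q$ be the index of the value group of $K$ in that of $L\cdot\sigma L$. The ideal $J_\sigma=J_\sigma^q$ is generated by the elements $(\sigma b-b)^q$ with $b\in D$. Each of them is a unit multiple of an element of $V$. ∎

**Lemma 7.2.** *Let $H_1,\dots,H_h$ be submodules of a $V$-module $P$. Suppose that for each $i$ there is $\sigma\in\mathcal E$ with $\mathfrak p_\sigma P\not\subseteq H_i$. Then $P\ne\bigcup_iH_i$.*

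*Proof.* Choose $x\in P$ and $\pi\in\mathfrak p_\sigma$ with $\pi x\notin H_i$. The annihilator of $x$ in $P/H_i$ is contained in $\pi V$. The ring $V/\pi V$ is infinite, since otherwise $\mathfrak p_\sigma$, and hence $J_\sigma$, would be finitely generated. So each $H_i$ has infinite index. By B. H. Neumann's lemma [Ne], a group is never a finite union of subgroups of infinite index. ∎

### 7.2. Large orders with few differentials

Let $s$ be the right side of the formula in Theorem A, and let $r=\operatorname{rk}\Omega$. The prime $0$ shows that $s\ge r$.

**Proposition 7.3.** *Every order $A_0$ is contained in an order $C$ such that $\Omega^W_{C/V}$ can be generated by $s$ elements.*

*Proof.* Using (7.1) and (2.1), enlarge $A_0$ so that
$$u_0\in A_0,\qquad J_\sigma^2\subseteq J_\sigma(A_0)\ \text{ for }\sigma\notin\mathcal E,\qquad \operatorname{rk}M(A_0)=r.$$
For every lattice $\Lambda\supseteq A_0$, the module $M(\Lambda)$ then needs exactly $r$ generators.

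If $\mathcal E\ne\emptyset$, let $\mathfrak P$ be the smallest of the primes $\mathfrak P_\sigma$, and put $\mathfrak p=\mathfrak P\cap V$. We distinguish three cases.

- **Case I:** $\mathcal E=\emptyset$.
- **Case II:** $\mathcal E\ne\emptyset$ and $\operatorname{rk}(\Omega/\mathfrak P\Omega)=r$. Here $s=r+1$, by Lemma 7.1.
- **Case III:** $\mathcal E\ne\emptyset$ and $\operatorname{rk}(\Omega/\mathfrak P\Omega)<r$.

**Step 1: a rapidly growing chain.** We construct lattices $\Lambda_j\in\mathcal F$ and orders $A_j$ with
$$A_0\subseteq\Lambda_1\subseteq A_1\subseteq\Lambda_2\subseteq A_2\subseteq\cdots .$$
Let $M_j$ denote the submodule of $\Omega^W_{A_j/V}$ generated by $d\Lambda_j$. We require the following for all $j\ge1$.

- **(G1)** The map $M_j\otimes_Wl\to M(\Lambda_j)\otimes_Wl$ is bijective.
- **(G2)** $\mathfrak p_\sigma J_\sigma(\Lambda_j)\not\subseteq J_\sigma(A_{j-1})$ for all $\sigma\in\mathcal E$.

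In Case III we require two more conditions.

- **(G3)** $\mathfrak PM(\Lambda_{j+1})\not\subseteq\mathfrak MM(\Lambda_j)$.
- **(G4)** For $i<j$, every elementary divisor of $\Lambda_j/\Lambda_i$ that lies in $\mathfrak p$ lies in $J_\sigma(\Lambda_{j+1})$ for all $\sigma\in\mathcal E$.

Each condition can be met by taking the last lattice or order that occurs in it large enough, for the following reasons.

For (G1), equation (2.1) shows that $M(\Lambda_j)$ is the direct limit of the modules $M_j$ as $A_j$ grows. The transition maps are surjective, so the finite-dimensional spaces $M_j\otimes l$ stabilize.

For (G2), the ideal $\mathfrak p_\sigma J_\sigma=J_\sigma$ is not finitely generated, whereas its subideal $J_\sigma(A_{j-1})$ is.

For (G3), we have $\mathfrak P\Omega\not\subseteq\mathfrak MM(\Lambda_j)$. Otherwise $M(\Lambda_j)/\mathfrak P\Omega$ would be a submodule of $\Omega/\mathfrak P\Omega$ needing $r$ generators.

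For (G4), only finitely many elements occur up to units, and $\mathfrak p\subseteq J_\sigma$.

All four conditions survive passage to a subsequence of the pairs $(\Lambda_j,A_j)$, with $A_0$ kept fixed.

**Step 2: a uniform subchain.** Put $m=2n^2$ and $N=4m+5$. Take a sufficiently long finite part of the chain, and choose a common frame for its lattices. Each $\Lambda_j$ then has a basis $e_{1j},\dots,e_{nj}$ such that
$$e_{ij}\in Ve_{ij'}\quad\text{for }j\le j'.$$

For each $j$, some $r$ of the $de_{ij}$ generate $M(\Lambda_j)$. By (G1) and Nakayama's lemma, they also generate $M_j$. For each $j$ and $\sigma$, one of the elements $\sigma e_{ij}-e_{ij}$ generates $J_\sigma(\Lambda_j)$. The number of possible choices of these indices is bounded in terms of $n$. So we may pass to a subchain, still as long as we wish, and renumber so that
$$M_j=\sum_{i=1}^rW\,de_{ij}\quad\text{for all }j, \tag{7.2}$$
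and so that, with indices $t(\sigma)$ independent of $j$,
$$J_\sigma(\Lambda_j)=(\sigma e_{t(\sigma),j}-e_{t(\sigma),j})\bar W\quad\text{for all }j\text{ and }\sigma\in\mathcal E. \tag{7.3}$$

In Case III, write $e_{ij}=\pi_{ij}e_{i,j+1}$. For each $j$ but the last, some $\pi_{ij}$ with $i\le r$ lies in $\mathfrak p$. Otherwise $\pi_{ij}\mathfrak P=\mathfrak P$ for all $i\le r$, so that $\mathfrak PM(\Lambda_{j+1})=\mathfrak PM(\Lambda_j)$, contrary to (G3). Passing to a subchain and renumbering once more, we may assume in Case III that
$$e_{1j}=\pi_je_{1,j+1}\quad\text{with }\pi_j\in\mathfrak p. \tag{7.4}$$
In all cases we keep the terms with $1\le j\le N$.

**Step 3: the tuple.** We find a tuple $z$ of at most $s$ elements of $D$ with these two properties:

- **(α)** $da=0$ in $\Omega^W_{A_{j+4}[z]/V[z]}$ for all $a\in A_j$ and $0\le j\le N-5$;
- **(β)** $J_\sigma(A_{N-1})\subseteq J_\sigma(z)$ for all $\sigma\in\mathcal E$.

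*Case I.* Take $z=(e_{1N},\dots,e_{rN})$. Then $e_{ij}\in V[z]$ for all $i\le r$ and all $j$. Since $A_j\subseteq\Lambda_{j+1}$, property (α) follows from (7.2). Property (β) is vacuous.

For the other two cases, put
$$Y=\sum_{\sigma\in\mathcal E}Ve_{t(\sigma),N},\qquad H_\sigma=\{x\in D:\ \sigma x-x\in J_\sigma(A_{N-1})\}\quad(\sigma\in\mathcal E).$$
By (G2) and (7.3), $\mathfrak p_\sigma Y\not\subseteq H_\sigma$. The ideals of $\bar W$ are totally ordered, so (β) holds as soon as one entry of $z$ lies outside every $H_\sigma$.

*Case II.* Lemma 7.2 gives $y\in Y$ outside every $H_\sigma$. Take $z=(e_{1N},\dots,e_{rN},y)$. Property (α) holds as in Case I.

*Case III.* Here the first entry must serve both purposes. Put $P=Ve_{1N}+Y$. Write $e_{1j}=\lambda_je_{1N}$, so that $\lambda_j=\pi_j\lambda_{j+1}$. We claim that
$$\lambda_jP\subseteq\Lambda_{j+2}\qquad(1\le j\le N-2). \tag{7.5}$$
This is clear for the generator $e_{1N}$. For $t=t(\sigma)$, write $e_{t,j+2}=\mu e_{tN}$ with $\mu\in V$. By (7.4), (G4) and (7.3),
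$$\pi_j\in J_\sigma(\Lambda_{j+2})=\mu(\sigma e_{tN}-e_{tN})\bar W\subseteq\mu\bar W .$$
Thus $\pi_j\in\mu V$, and $\lambda_je_{tN}\in Ve_{t,j+2}$. This proves (7.5).

For $1\le j\le N-4$, put
$$Q_j=M_{j+3}\Big/\sum_{i=2}^rW\,de_{i,j+3}.$$
By (7.2) this module is cyclic. Let $\omega_j\in Q_j$ be the class of $de_{1j}$. By (7.5), there is a $V$-linear map
$$\psi_j:P\to Q_j,\qquad x\mapsto d(\lambda_{j+1}x),$$
and $\psi_j(\pi_je_{1N})=\omega_j$. If $\omega_j\ne0$, then $\omega_j\notin\mathfrak M\omega_j$, so $\psi_j^{-1}(\mathfrak M\omega_j)$ does not contain $\mathfrak pP$.

By Lemma 7.2, choose $z_1\in P$ outside every $H_\sigma$ and outside $\psi_j^{-1}(\mathfrak M\omega_j)$ for every $j$ with $\omega_j\neq0$. Take $z=(z_1,e_{2N},\dots,e_{rN})$. Then (β) holds.

The submodules of $Q_j$ are totally ordered, so our choice gives $\omega_j\in W\psi_j(z_1)$ for every $j$. Thus, in $\Omega^W_{A_{j+3}/V}$, the element $de_{1j}$ is a linear combination of the differentials of
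$$\lambda_{j+1}z_1,\ e_{2,j+3},\ \dots,\ e_{r,j+3}.$$
These elements lie in $V[z]$, as do $e_{2j},\dots,e_{rj}$. By (7.2), $M_j$ therefore maps to zero in $\Omega^W_{A_{j+3}[z]/V[z]}$. Since $A_{j-1}\subseteq\Lambda_j$, this proves (α).

**Step 4: conclusion.** Put $C=A_0[z]$ and $B_j=A_{4j+4}[z]$ for $0\le j\le m$. Thus $B_m=A_{N-1}[z]$.

Hypothesis (a) of Proposition 5.2 follows from (α). Hypothesis (b) follows from (β) for $\sigma\in\mathcal E$, and from the choice of $A_0$ for $\sigma\notin\mathcal E$. Hence $(A_4[z])_{\mathfrak M}=C_{\mathfrak M}$, and so
$$\Omega^W_{C/V[z]}=\Omega^W_{A_4[z]/V[z]} .$$
The left side is generated by $dA_0$, which vanishes in the right side by (α). So $\Omega^W_{C/V[z]}=0$. This means that the differentials of the entries of $z$ generate $\Omega^W_{C/V}$. ∎

**Proof of Theorem A.** Since $W=D_{\mathfrak M}$, a finite subset of $W$ lies in $(A_0)_{\mathfrak M}$ for some order $A_0$. Propositions 7.3 and 4.2 give $g(W/V)\le s$. Proposition 3.1 shows that no smaller positive number works, even if localization is allowed. ∎

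## 8. Consequences and examples

**Proof of Theorem B.** We first show that $W$ is finitely generated if and only if $\delta(\mathfrak M)=0$ and $W=D[1/u]$ for some $u\in D\setminus\mathfrak M$.

For necessity, take a common denominator of the generators. For sufficiency, choose an order $C$ containing $u$ with $W=C_{\mathfrak M}$. The local ring $W=D[1/u]$ is integral over $C[1/u]$. So $C[1/u]$ is local, and it equals $C_{\mathfrak M}=W$.

By the Knaf–Datta theorem, $\delta(\mathfrak M)=0$ is condition 1. It remains to show that $u$ exists exactly when condition 2 holds. For $u\in D\setminus\mathfrak M$ we have
$$D[1/u]=W\cap\bigcap_{W'\ne W}W'[1/u].$$
So $D[1/u]=W$ if and only if $W'[1/u]=WW'$ for all $W'\neq W$. Write $WW'=W'_{\mathfrak P'}$, where $\mathfrak P'$ is the nonmaximal prime of $W'$ over $\mathfrak p_{W'}$.

If $W'[1/u]=W'_{\mathfrak P'}$, then $\sqrt{uW'}$ is an immediate successor of $\mathfrak P'$.

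Conversely, suppose that each $\mathfrak P'$ has an immediate successor $\mathfrak Q'$. The ring $D_{\mathfrak Q'\cap D}=W'_{\mathfrak Q'}$ is strictly smaller than $WW'$, so it does not contain $W$. Hence there is $u_{W'}\in(\mathfrak Q'\cap D)\setminus\mathfrak M$. The product $u$ of these elements lies in $\mathfrak Q'\setminus\mathfrak P'$ for each $W'$, so $W'[1/u]=W'_{\mathfrak P'}$. Since $\operatorname{Spec}W'\cong\operatorname{Spec}V$, the criterion follows.

If $W$ is finitely generated, then every $\delta(\mathfrak P)$ is zero and $\Omega$ is finitely generated. Theorem A now gives the number of generators. ∎

**Proof of Corollary C.**

(1) By [KN, Theorems 1.2, 1.3], $W=V[\eta]_{\mathfrak M}$ with $\eta$ henselian. Hence $\Omega=0$, $\delta(\mathfrak M)=0$ and $g(W/V)=1$. Given a finite set $Z\subseteq W$, choose $z\in W$ with $Z\cup\{\eta\}\subseteq V[z]$. Then $W=V[z]_{\mathfrak M}$, so
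$$0=\Omega\cong W\big/\big(h'(z):\ h\in V[X],\ h(z)=0\big).$$
Some $h'(z)$ is therefore a unit, and $z$ is henselian. The second assertion follows from Theorem B and the same computation.

(2) The criterion is the case $g=1$ of Theorem A. For the last assertion, let $W^s$ extend $W$ to a separable closure. Gabber and Ramero show that $\Omega_{W^s/V}=0$ when $K$ is deeply ramified, and that $\Omega_{W/V}\otimes_WW^s\to\Omega_{W^s/V}$ is injective [GR, §§6.3, 6.6]; see also [CK]. Hence $\Omega=0$.

(3) The only primes are $0$ and $\mathfrak M$, and $\delta(0)=0$. Put $r=\operatorname{rk}\Omega$. It suffices to show that $\dim_l\Omega/\mathfrak M\Omega=r$ if and only if $\Omega$ is finitely generated. If $\Omega$ is finitely generated, this equality is clear. Conversely, $r$ elements that are independent modulo $\mathfrak M\Omega$ generate every finitely generated submodule containing them, by Nakayama's lemma. So they generate $\Omega$. ∎

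**Example 8.1 (both bounds occur).** Let $p$ be an odd prime and $r\ge1$. Put $\Gamma=\mathbb Z[1/p]$ and $k=\mathbb F_p(b,a_1,\dots,a_r)$. Let $K=k((t^\Gamma))$ be the Hahn series field with its $t$-adic valuation. Put
$$\alpha_i=a_i^{1/p},\qquad L_0=K(\alpha_1,\dots,\alpha_r),\qquad L=L_0(t^{1/2}),$$
and let $W_0$ and $W$ be the valuation rings of $L_0$ and $L$.

We have $W_0=V[\alpha_1,\dots,\alpha_r]$ and $\Omega_{W_0/V}\cong W_0^r$. So $g(W_0/V)=r$.

The $W_0$-algebra $W$ is generated by the elements $x\in L_0t^{1/2}$ of positive value $\gamma$. Given such an $x$, choose $y=t^{\gamma'}$ with $\gamma'\in\frac12+\Gamma$ and $0<2\gamma'<\gamma$. Then $x=cy$ with $c\in W_0\cap yW$. In $\Omega_{W/W_0}$ we have $2y\,dy=0$, so $dx=c\,dy=0$. Hence $\Omega_{W/W_0}=0$.

It follows that $\Omega_{W/V}$ has $r$ generators. It maps onto $\Omega_{l/k}\cong l^r$, so its rank is $r$. Here $e=2$ and $\epsilon=1$, so $\delta(\mathfrak M)=1$. Therefore $g(W/V)=r+1$.

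**Example 8.2 (intermediate primes matter).** Take $r=1$ above. Compose the $t$-adic valuation with the monomial valuation of $k$ that gives $a_1$ the value $1$ and $b$ the value $\sqrt2$. Denote the resulting rings by $\tilde V\subseteq\tilde W_0\subseteq\tilde W$.

Since $\mathbb Z+\mathbb Z\sqrt2$ is dense in $\mathbb R$, the ring $\tilde W_0$ is the union of the chain of rings $\tilde V[c\alpha_1]$, where $c\in k$ and $c\alpha_1$ has positive value. The argument above gives $\Omega_{\tilde W/\tilde W_0}=0$. So $\operatorname{rk}\Omega_{\tilde W/\tilde V}=1$.

The maximal ideal of $\tilde W$ is idempotent and its residue field is $\mathbb F_p$, so $\Omega_{\tilde W/\tilde V}$ vanishes modulo that ideal. Thus the zero ideal and the maximal ideal each contribute at most $1$ in Theorem A. The localization of $\tilde W$ at its remaining prime is the ring $W$ of Example 8.1, so that prime contributes $2$. Hence $g(\tilde W/\tilde V)=2$.

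## References

- [Bo] N. Bourbaki, *Commutative Algebra*, Chapter VI.
- [CK] S. D. Cutkosky, F.-V. Kuhlmann, *Kähler differentials of extensions of valuation rings and deeply ramified fields*, arXiv:2306.04967.
- [CKR] S. D. Cutkosky, F.-V. Kuhlmann, A. Rzepka, *On the computation of Kähler differentials and characterizations of Galois extensions with independent defect*, arXiv:2305.10022.
- [CN] S. D. Cutkosky, J. Novacoski, *Essentially finite generation of valuation rings in terms of classical invariants*, Math. Nachr. 294 (2021), 15–37.
- [Da] R. Datta, *Essential finite generation of extensions of valuation rings*, Math. Nachr. 296, 1041–1055; arXiv:2101.08337.
- [dS] B. de Smit, *The different and differentials of local fields with imperfect residue fields*, Proc. Edinburgh Math. Soc. 40 (1997), 353–365.
- [FS] L. Fuchs, L. Salce, *Modules over Non-Noetherian Domains*, American Mathematical Society, 2001.
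- [GR] O. Gabber, L. Ramero, *Almost Ring Theory*, Lecture Notes in Mathematics 1800, Springer, 2003.
- [Ka] I. Kaplansky, *Modules over Dedekind rings and valuation rings*, Trans. Amer. Math. Soc. 72 (1952), 327–340.
- [KN] F.-V. Kuhlmann, J. Novacoski, *Henselian elements*, J. Algebra 418 (2014), 44–65; arXiv:1311.6155.
- [KT] K. Kato, V. Thatte, *Upper ramification groups for arbitrary valuation rings*, arXiv:1909.09832.
- [Ne] B. H. Neumann, *Groups covered by permutable subsets*, J. London Math. Soc. 29 (1954), 236–248.
- [No] J. Novacoski, *Generators for extensions of valuation rings*, arXiv:2401.00182.
- [NS] J. Novacoski, M. Spivakovsky, *Kähler differentials, pure extensions and minimal key polynomials*, arXiv:2311.14322.
- [Th] V. Thatte, *Ramification theory for Artin–Schreier extensions of valuation rings*, arXiv:1410.3171; and *Ramification theory for degree $p$ extensions of arbitrary valuation rings in mixed characteristic $(0,p)$*, arXiv:1707.01692.
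- [Va] W. V. Vasconcelos, *Divisor Theory in Module Categories*, North-Holland, 1974.
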